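\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\Qh}{\widehat{\mathcal{Q}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ms}{\mathsf}
\allowdisplaybreaks

\begin{document}
\title[Quantum affine centrally extended $\mathfrak{psl}(2,2)$]{Universal $R$-matrix of quantum affine centrally extended $\mathfrak{psl}(2,2)$}
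\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the universal $R$-matrix for the quantum affine superalgebra of the deformed Hubbard chain. It is an explicit product of exponentials in Drinfeld generators and in an infinite family of secret symmetries. It converges, and satisfies the quasi-triangularity axioms, on finite-dimensional modules with separated spectra.
\end{abstract}
\maketitle

\section{Introduction}

Fix $q\in\BC^\times$, not a root of unity, and a square root of $q$. The Lie superalgebra $\mathfrak{psl}(2,2)$ is exceptional in having a three-fold central extension. The Yangian of this extension governs Shastry's $R$-matrix of the Hubbard chain and the AdS/CFT $S$-matrix \cite{Be1}. Their trigonometric deformation \cite{BK} is governed by a quantum affine superalgebra $\Qh$, found by Beisert--Galleas--Matsumoto \cite{BGM}. These $R$-matrices depend on two spectral parameters separately, and $\Qh$ has no loop grading. Our aim is to construct the universal $R$-matrix in the trigonometric case.

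For quantum affine algebras the universal $R$-matrix is due to Khoroshkin--Tolstoy \cite{KT1} and Damiani \cite{Da}. In the super case there are formulas by Gade \cite{Ga} for $\mathfrak{gl}(2,2)$, by Zhang \cite{Zh} for $\mathfrak{gl}(1,1)$, and by Lee \cite{Le} for $\mathfrak{sl}(M,N)$ with $M\neq N$.

For the central extension the problem has been open since \cite{Be1,ST}; see \cite{BI,BIM} for its recent state. One knows the classical $r$-matrix \cite{Be2,BI}, the universal $R$-matrix of a non-affine extension \cite{BLH}, Drinfeld and RTT realizations of the Yangian \cite{ST,BL}, and universal formulas for some blocks of the $S$-matrix \cite{ALT1}. Two difficulties have been identified. Additional generators, the \emph{secret symmetries} \cite{MMT}, are expected to be necessary; for $\Qh$ two of them were found on bound state representations \cite{LRT}. Moreover, some pairs of representations of the Yangian admit no $R$-matrix at all \cite{ALT2}.

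We start from a quantum loop superalgebra $U$ of the central extension. Its center contains the entries of two $SL_2$-valued series $C^\pm(z)$. Given a polynomial $\Phi(z)$ with values in $\mathfrak{sl}_2$, we force $C^\pm(z)$ to commute with $\Phi(z)$ and adjoin secret symmetries $B_n$ for all $n\in\BZ$. This gives a superalgebra $U_\Phi$, and we prove the following.
\begin{itemize}
\item[(i)] $U_\Phi$ is a Hopf superalgebra; the coproduct of $B_n$ is a finite sum (Proposition \ref{prop:Hopf}).
\item[(ii)] The product $\CR=\CR_-\CR_0\CR_+$ of Equations \eqref{equ:R}--\eqref{equ:R0} converges on any pair of finite-dimensional modules with separated spectra, simple or not, and satisfies (Theorem \ref{thm:main})
\[
\CR\Delta(y)=\Delta^{\rm cop}(y)\CR,\quad (\Delta\ot{\rm Id})(\CR)=\CR_{13}\CR_{23},\quad ({\rm Id}\ot\Delta)(\CR)=\CR_{13}\CR_{12}.
\]
\item[(iii)] The constraint is necessary: two simple $U$-modules in general position admit an $R$-matrix if and only if their central matrices commute (Proposition \ref{prop:simple}).
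\item[(iv)] The deformed Hubbard chain corresponds to $\Phi$ of degree one. The quartic relations of $\Qh$ are the first terms of the constraint, and $\CR$ specializes to the fundamental and bound state $S$-matrices of \cite{BK,LMR} (Proposition \ref{prop:BGM} and Corollary \ref{cor:S}).
\end{itemize}
The constraint is inhomogeneous, so the loop grading cannot be used to complete $U_\Phi^{\ot2}$. \emph{Universal} means here that one formula in the generators is valid on all modules in the stated domain. We do not treat the Yangian limit $q=1$, and we do not single out a dressing phase (Remark \ref{rem:phase}).

Our point of view is that the two odd nodes of $\Qh$ form a single node of type $\mathfrak{gl}(1,1)$ with a matrix-valued Cartan current. The calculations at this node, and the terms of $\CR_0$ pairing central elements with secret symmetries, are modeled on \cite{Zh}. The polynomial $\Phi$ is a quantum counterpart of the classical reduction in \cite{Be2,BI}. Drinfeld generators are obtained from braid symmetries as in \cite{Bec,Ya,HSTY}, and the Drinfeld coproduct as a limit of twists as in \cite{KT2}. We regard $\CR_+$ as a rational isomorphism between two tensor products, following \cite{GTW}. No Hopf pairing or PBW basis is used; their place is taken by a rigidity property, Lemma \ref{lem:rigid}.

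The paper is organized as follows. \S\ref{sec:Hopf} defines $U$ and its odd reflection. \S\ref{sec:Drinfeld} gives the Drinfeld realization, and \S\ref{sec:coproduct} the coproduct of the Drinfeld generators. \S\ref{sec:secret} constructs $U_\Phi$. The main theorem is proved in \S\ref{sec:R} and applied in \S\ref{sec:Hubbard}.

\section{Hopf superalgebra structure}\label{sec:Hopf}

In this section we define $U$, construct its reflections and prove the rigidity lemma.

Set $q_1:=q$, $q_0:=q^{-1}$, $\langle r\rangle:=q^r-q^{-r}$, $\nu:=\langle1\rangle$ and $[r]:=\langle r\rangle/\nu$. For $i\in\{0,1\}$ let $i':=1-i$. We write
\[
[y,y']_t:=yy'-(-1)^{|y||y'|}t\,y'y,\qquad [y,y']:=[y,y']_1,\qquad \ve:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Thus $G\ve G^T=\ve$ whenever $\det G=1$. The bracket of a column with a row is a matrix. For matrices $M,N$ over a superalgebra, $M\ot N$ has entries $\sum_cM_{ac}\ot N_{cb}$.

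A \emph{module} is a finite-dimensional vector superspace with even operators $H_i,E_i,F_i$ $(i=0,1)$, two $2\times2$ matrices $G^\pm$ of even operators, a column $e=(e^1,e^2)^T$ and a row $f=(f^1,f^2)$ of odd operators, subject to:
\begin{itemize}
\item[(C1)] the $H_i$ are simultaneously diagonalizable with integer eigenvalues, and
\[
[H_i,E_j]=2\delta_{ij}E_j,\quad [H_i,F_j]=-2\delta_{ij}F_j,\quad [H_i,e]=-e,\quad [H_i,f]=f;
\]
\item[(C2)] the entries of $G^\pm$ are central, and $\det G^\pm=1$;
\item[(C3)] $[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}$ and $[E_i,f]=0=[F_i,e]$, where $K_i:=q_i^{H_i}$;
\item[(C4)] $[e^a,e^b]=0=[f^a,f^b]$ and $[e,f]=g^+-g^-$, where $g^\pm:=k^{\pm1}G^\pm$ and $k:=q^{(H_0-H_1)/2}$.
\end{itemize}
Note that $k$ commutes with $e,f$, that $kE_i=q_i^{-1}E_ik$, and that $k^2K_i=K_{i'}^{-1}$.

Let $U$ be the free superalgebra on these generators and the $q^{\pm H_i/2}$, modulo the elements acting as zero on every module. Identities in $U^{\ot n}$ can thus be checked on modules. The formulas
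\begin{align*}
&\Delta(H_i)=H_i\ot1+1\ot H_i,&&\Delta(G^\pm)=G^\pm\ot G^\pm,\\
&\Delta(E_i)=E_i\ot1+K_i\ot E_i,&&\Delta(F_i)=1\ot F_i+F_i\ot K_i^{-1},\\
&\Delta(e)=e\ot1+g^+\ot e,&&\Delta(f)=1\ot f+f\ot g^-
\end{align*}
and the antipode they determine preserve (C1)--(C4). So $U$ is a Hopf superalgebra.

Let $\alpha_1,\alpha_2$ be the weights of $E_1,e$ with respect to the $H_i$. Then $E_0$ has weight $-\alpha_1-2\alpha_2$. Set $\BQ_{\geq0}:=\BZ_{\geq0}\alpha_1+\BZ_{\geq0}\alpha_2$ and $\BQ_{>0}:=\BQ_{\geq0}\setminus\{0\}$. The height of $m\alpha_1+n\alpha_2$ is $m+n$. The \emph{degree} is $1$ on $E_0$, $-1$ on $F_0$ and $0$ on the other generators. The \emph{first weight} and \emph{first degree} of a tensor are those of its first factor. A tensor is \emph{negative} if its first weights lie in $-\BQ_{>0}$, and \emph{unipotent} if it is $1$ plus a negative tensor.

We recall some facts on $U_t(\mathfrak{sl}_2)$, for $t=q^{\pm1}$. Let $(E,F,H)$ be a \emph{triple}, that is, a finite-dimensional representation $V$ of type $1$ with $K=t^H$. Let $S(y):=T^{-1}yT$ for $y\in\End V$, where $T$ is Lusztig's operator $T''_{1}$.
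\begin{itemize}
\item[(T1)] $S(E)=-K^{-1}F$, $S(F)=-EK$ and $S(H)=-H$.
\item[(T2)] Let $y$ commute with $F$ and have $H$-weight $-m$. If $m<0$ then $y=0$. If $m\geq0$ then $y$ satisfies the quantum Serre relation of order $m+1$ with $E$. The same holds with $(E,F,H)$ replaced by $(F,E,-H)$. In particular $E,H$ determine $F$.
\item[(T3)] If $y$ commutes with $F$ and has weight $-1$, then $S(y)=[y,E]_{t^{-1}}$ and $S^{-1}(y)=[E,y]_{t^{-1}}$. If $y$ commutes with $E$ and has weight $1$, then $S(y)=[F,y]_t$ and $S^{-1}(y)=[y,F]_t$.
\end{itemize}
Here (T2) holds because $y$ is a lowest weight vector of $\End V$ for the adjoint action. For (T1) and (T3) see \cite[\S5.2, \S37.2]{Lu}. The triple $(E_i,F_i,H_i)$ therefore gives an automorphism $S_i$ of $U$, which fixes $E_{i'},F_{i'},H_{i'},G^\pm$.

Automorphisms act on tensors factor by factor. For an automorphism $Y$ put $\Delta^Y:=(Y\ot Y)\Delta Y^{-1}$. By \cite[Proposition 5.3.4]{Lu},
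\begin{equation}\label{equ:even twist}
\Delta^{S_i}=\Ad\big(\Exp_{q_i}(F_i\ot E_i)\big)\circ\Delta,\qquad \Exp_t(y):=\sum_{n\geq0}t^{n(n-1)/2}\frac{(t-t^{-1})^n}{[n]!}y^n.
\end{equation}
Set $E_i^{[t]}:=[e^1,[e^2,E_i]_t]_t$ and $F_i^{[t]}:=[f^1,[f^2,F_i]_t]_t$.

\begin{prop}\label{prop:sigma}
There is an automorphism $\sigma$ of $U$ with $\sigma(H_i)=-H_i$, $\sigma(G^\pm)=G^\pm$ and
\[
\sigma(e)=k^{-1}G^+\ve f^T,\quad \sigma(f)=k\,e^T\ve G^-,\quad \sigma(E_{i'})=\frac{q_i^{-1}E_i^{[q_i]}}{1-q_i^2},\quad \sigma(F_{i'})=\frac{q_iF_i^{[q_i]}}{1-q_i^2}.
\]
Moreover:
\begin{itemize}
\item[(a)] $S_i\sigma S_{i'}$ fixes $e$ and $f$;
\item[(b)] $\sigma S_{i'}\sigma$ fixes $E_i$ and $F_i$;
\item[(c)] $\Delta^\sigma=\Ad(\exp(f\ot e))\circ\Delta$.
\end{itemize}
\end{prop}

\begin{proof}
Adjoin Grassmann variables $\xi_a,\eta_a$ and set
\[
u:=\sum\xi_ae^a,\qquad v:=\sum\eta_af^a,\qquad \gamma^\pm:=\sum\eta_b\xi_ag^\pm_{ab}.
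\]
Then $[u,v]=\gamma^+-\gamma^-$, and the $\gamma^\pm$ commute with $u,v$. The elements $E_i^{[q_i]}$ and $F_j^{[q_j]}$ are the coefficients of $\xi_2\xi_1$ and $\eta_2\eta_1$ in
\[
\mathbf E:=\exp(u)E_i\exp(-q_iu),\qquad \mathbf F:=\exp(v)F_j\exp(-q_jv).
\]

\noindent{\it Claim 1.} $\sigma$ preserves (C1)--(C4), so it is an endomorphism of $U$.

Relations (C1), (C2) are clear, and (C4) follows from $\ve G^T\ve=-G^{-1}$. The operators $[e^a,\cdot\,]_{q_i}$ anticommute, so $[e,E_i^{[q_i]}]_{q_i}=0$. This says that $[\sigma E_{i'},\sigma f]=0$. Likewise $[\sigma F_{i'},\sigma e]=0$. Since $[E_i,v]=0=[F_j,u]$, reordering the exponentials gives
\[
[\mathbf E,\mathbf F]=\exp(u)\exp(v)\exp(\gamma^--q_i^2\gamma^+)\,[E_i,F_j]\,\exp(-q_iu)\exp(-q_jv).
\]
This vanishes for $i\neq j$. For $i=j$ it equals
\[
\frac{\exp\big((1-q_i^2)(v+\gamma^+)\big)K_i-\exp\big((1-q_i^2)(u+\gamma^-)\big)K_i^{-1}}{q_i-q_i^{-1}}.
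\]
The coefficient of $\xi_2\xi_1\eta_2\eta_1$ in $(\gamma^\pm)^2/2$ is $-k^{\pm2}$. Hence $[\sigma E_{i'},\sigma F_{i'}]=(K_{i'}^{-1}-K_{i'})/(q_{i'}-q_{i'}^{-1})$, as required.

\smallskip\noindent{\it Claim 2.} (a) and (b) hold, and $\sigma$ is bijective.

From (C3), (C4) we get
\begin{equation}\label{equ:rank two}
[f^b,[e^a,E_i]_{q_i}]=(1-q_i^2)g^+_{ab}E_i,\qquad [e^a,[f^b,F_i]_{q_i}]=(q_i^2-1)g^-_{ab}F_i,
\end{equation}
and in the same way
\[
[f^T,E_i^{[q_i]}]=(1-q_i^2)(g^+)^T\ve\,[e,E_i]_{q_i},\qquad [e,F_i^{[q_i]}]=(q_i^2-1)g^-\ve\,[f^T,F_i]_{q_i}.
\]
With (T3) these give (a):
\begin{align*}
\sigma S_{i'}(e)&=[\sigma e,\sigma E_{i'}]_{q_i}=-q_i^{-1}[e,E_i]_{q_i}=S_i^{-1}(e),\\
\sigma S_{i'}(f)&=[\sigma F_{i'},\sigma f]_{q_i^{-1}}=[f,F_i]_{q_i}=S_i^{-1}(f).
\end{align*}
Next, $E_i^{[q_i]}=-q_i[e^1,S_i^{-1}e^2]_{q_i}$ and $F_i^{[q_i]}=[f^1,S_i^{-1}f^2]_{q_i}$. Therefore
\begin{equation}\label{equ:S on E}
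S_i(E_i^{[q_i]})=q_i^2E_i^{[1/q_i]},\qquad S_i(F_i^{[q_i]})=q_i^2F_i^{[1/q_i]}.
\end{equation}
So $S_{i'}\sigma(E_i)=E_{i'}^{[q_i]}/(q_i-q_i^{-1})$. On the other hand, by (a) and \eqref{equ:rank two},
\begin{equation}\label{equ:inversion}
\sigma(E_{i'}^{[q_i]})=-q_i^{-1}[\sigma e^1,[e^2,E_i]_{q_i}]_{q_i}=(q_i-q_i^{-1})E_i.
\end{equation}
Thus $\sigma S_{i'}\sigma$ fixes $E_i$ and $H_i$, and hence $F_i$ by (T2).

In particular $\sigma$ is surjective. The module structures on a given superspace with given $H_i$ form an affine variety. Pull-back by $\sigma^2$ is an injective endomorphism of this variety, hence surjective by the Ax--Grothendieck theorem. So $\ker\sigma$ kills every module, and is zero.

\smallskip\noindent{\it Claim 3.} $\Delta':=\Ad(\exp(f\ot e))\circ\Delta$ satisfies $\Delta'\sigma=(\sigma\ot\sigma)\Delta$.

By (C4), $\Delta'(e)=e\ot1+g^-\ot e$ and $\Delta'(f)=1\ot f+f\ot g^+$. With $G\ve G^T=\ve$ this gives the claim on $e$ and $f$.

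Split $\Delta'(\mathbf E)$ according to the two terms of $\Delta(E_i)$. The term $E_i\ot1$ commutes with $f\ot e$, and contributes
\[
\exp(\Delta'u)(E_i\ot1)\exp(-q_i\Delta'u)=\mathbf E\ot1.
\]
In $\exp(\Delta u)(K_i\ot E_i)\exp(-q_i\Delta u)$ the exponentials of $u\ot1$ cancel, and the coefficient of $\xi_2\xi_1$ is $\det(g^+)K_i\ot E_i^{[q_i]}$. This commutes with $f\ot e$. Hence
\[
\Delta'(E_i^{[q_i]})=E_i^{[q_i]}\ot1+K_{i'}^{-1}\ot E_i^{[q_i]}.
\]
In the same way the two terms of $\Delta(F_i)$ contribute $1\ot F_i^{[q_i]}$ and $F_i^{[q_i]}\ot K_{i'}$ to $\Delta'(F_i^{[q_i]})$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $V$ be a module, $M$ a finite-dimensional superspace, and $N$ an even negative operator on $V\ot M$. Suppose that for each $y\in\{E_1,e^1,e^2\}$ there are operators $Y,Y'$ of first weight zero with
\[
N(y\ot1+Y)=(y\ot1+Y')N.
\]
Then $N=0$. The same holds for $y\in\{F_1,f^1,f^2\}$ if instead the first weights of $N$ lie in $\BQ_{>0}$.
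\end{lem}

\begin{proof}
Suppose $N\neq0$, and take a non-zero component of first weight $-m\alpha_1-n\alpha_2$ with $m+n$ minimal. It commutes with $E_1\ot1$ and $e\ot1$, hence with $\sigma(E_0)\ot1$. Its weight for the triple $(\sigma E_0,\sigma F_0,-H_0)$ is $-n$, so $n=0$ by (T2). Its $H_1$-weight is then $-2m$, so $m=0$, a contradiction. For the second statement use $\sigma(F_0)$ and $F_1$.
\end{proof}

\section{Drinfeld generators}\label{sec:Drinfeld}

In this section we give a loop presentation of the category of modules.

Let $\tau:=\sigma S_0$. By Proposition \ref{prop:sigma}(b), $\tau^2$ fixes $E_1,F_1,H_1$, so it commutes with $S_1$. Hence
\[
X_1:=S_1\tau,\qquad X_2:=\tau^2
\]
commute. Both fix $H_i$ and $G^\pm$; $X_1$ fixes $e,f$, and $X_2$ fixes $E_1,F_1$. On elements of weight $m_1\alpha_1+m_2\alpha_2$, the automorphism $X_j$ raises the degree by $m_j$, as one checks on $E_1,\sigma E_1,e$. Define
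\[
x_n^+:=X_1^n(E_1),\quad x_n^-:=X_1^{-n}(F_1),\quad e_n:=(-1)^nX_2^n(e),\quad f_n:=(-1)^nX_2^{-n}(f).
\]
For any sequence $y_n$ write $y(z):=\sum_ny_nz^n$. Let $U^+$ be the subalgebra generated by the $x_n^+,e_n$, and $U^-$ the one generated by the $x_n^-,f_n$.

\begin{prop}\label{prop:Drinfeld}
These elements, with $H_i,q^{\pm H_i/2},G^\pm$, generate $U$. They satisfy:
\begin{itemize}
\item[(D1)] $\nu[x_m^+,x_n^-]=\phi^+_{m+n}-\phi^-_{m+n}$, where $\phi^\pm(z)=K_1^{\pm1}\exp(\pm\sum_{r>0}h_{1,\pm r}z^{\pm r})$, the $h_{1,r}$ commute, and $[h_{1,r},x_n^\pm]=\pm\frac{\langle2r\rangle}{r}x^\pm_{n+r}$;
\item[(D2)] $[x_m^-,e_n]=0=[x_m^+,f_n]$;
\item[(D3)] $q[e_{n+1},x_m^+]_{q^{-1}}=[e_n,x^+_{m+1}]_q$ and $q[f_{n-1},x_m^-]_{q^{-1}}=[f_n,x^-_{m-1}]_q$;
\item[(D4)] $[e_m^a,e_n^b]=0=[f^a_m,f^b_n]$ and $[e_m,f_n]=\Psi^+_{m+n}-\Psi^-_{m+n}$, where $\Psi^\pm(z)$ is a matrix power series in $z^{\pm1}$ with constant term $g^\pm$.
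\end{itemize}
\end{prop}

These relations are invariant under the substitution
\[
\omega:\quad x_n^\pm\mapsto x_{-n}^\mp,\quad e_n\mapsto f_{-n}^T,\quad f_n\mapsto-e_{-n}^T,\quad H_i\mapsto-H_i,\quad G^\pm\mapsto(G^\mp)^T.
\]

\begin{proof}
The automorphism $\tau$ exchanges the triples $(E_1,F_1,H_1)$ and $(\sigma E_1,\sigma F_1,-H_1)$, and $[\sigma E_1,F_1]=0=[E_1,\sigma F_1]$. By (T2) they define a homomorphism from $U_q(\widehat{\mathfrak{sl}}_2)$, with trivial central charge, under which $X_1$ corresponds to the inverse of Beck's translation. So (D1) holds by \cite[Theorem 4.7]{Bec}. Since $X_1\tau=S_1X_2$, we also have
\begin{equation}\label{equ:affine node}
\sigma(E_1)=-K_1^{-1}x_1^-,\qquad \sigma(F_1)=-x_{-1}^+K_1.
\end{equation}
Translating (C3) by $X_1,X_2$ gives (D2). On $e$ and $f$ we have $X_2S_1=X_1\tau=X_1S_1^{-1}$. By (T3) this is (D3) for $m=n=0$, and translation gives the general case.

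\smallskip\noindent{\it Claim.} Let $\Gamma^\pm(z)$ be even power series in $z^{\pm1}$ with $\Gamma_0^\pm y_m=q^{\mp1}y_m\Gamma_0^\pm$. If $P:=\Gamma^+-\Gamma^-$ satisfies $q[P_{r+1},y_m]_{q^{-1}}=[P_r,y_{m+1}]_q$ for all $r,m$, then
\begin{equation}\label{equ:exchange}
\Gamma^\pm(z)y(w)=\frac{w-qz}{qw-z}\,y(w)\Gamma^\pm(z).
\end{equation}

Indeed $\Gamma_0^-$ drops out of the relation for $r=0$, and $\Gamma_0^+$ out of that for $r=-1$. So $\Gamma^+$ and $\Gamma^-$ satisfy the recursion separately, which is \eqref{equ:exchange}.

The first relation of (D3) is symmetric in $e$ and $x^+$. Its bracket with $x^-$ shows that the Claim applies to $(\Gamma,y)=(\phi,e)$. Taking logarithms and using $\omega$, we get
\begin{equation}\label{equ:h1}
[h_{1,r},e_n]=-\tfrac{\langle r\rangle}{r}e_{n+r},\qquad [h_{1,r},f_n]=\tfrac{\langle r\rangle}{r}f_{n+r}.
\end{equation}

We turn to (D4). We have $\sigma^{-1}(f)=k^{-1}e^T\ve G^+$ and $\sigma^{-1}(e)=kG^-\ve f^T$, while $\sigma^{-1}S_0^{-1}=S_1$ on $e,f$. Hence
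\begin{equation}\label{equ:modes}
f_1=-\bar e^{\,T}\ve g^+,\qquad e_{-1}=-g^-\ve\bar f^{\,T},
\end{equation}
where
\begin{align*}
\bar e&:=S_0^{-1}S_1(e)=E_0eE_1+E_1eE_0-q\,eE_0E_1-q^{-1}E_0E_1e,\\
\bar f&:=S_0^{-1}S_1(f)=F_0fF_1+F_1fF_0-q\,fF_0F_1-q^{-1}F_0F_1f.
\end{align*}
These two expressions vanish when $e$ or $f$ is replaced by $k^{\pm1}$. So $[f_0^a,f_1^b]=0=[e_0^a,e_{-1}^b]$.

Consider the Laurent polynomials $\sum c_{mn}s^mt^n$ such that $\sum c_{mn}[e^a_m,e^b_n]=0$. They include $1$ and $t^{-1}$. By \eqref{equ:h1} they form a module over the ring of symmetric Laurent polynomials, so they are all of $\BC[s^{\pm1},t^{\pm1}]$. The same argument applies to $f$.

Let $P_r(m):=[e_m,f_{r-m}]$. Then $P_0(m)=X_2^m(g^+-g^-)=g^+-g^-$ commutes with $h_{1,r}$. By \eqref{equ:h1}, $P_r(m)$ is $|r|$-periodic in $m$. If $P_r$ is constant, applying $\ad h_{1,\pm1}$ shows that $P_{r\pm1}(m+1)-P_{r\pm1}(m)$ is constant. For $r\pm1\neq0$ it is zero by periodicity. By induction all $P_r$ are constant, which proves (D4).

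Finally, by (T1) and \eqref{equ:S on E}, $X_1(E_0)\in K_0U^-$ and $X_1(F_0)\in U^+K_0^{-1}$. As $X_1^{-1}$ preserves $U^\pm$, the listed elements generate $U$.
\end{proof}

The entries of $P_r=[e_{r+l},f_{-l}]$ commute with $e_l$, by the Jacobi identity and because those of $P_0$ do. Likewise they commute with $f_l$, hence with each other. They commute with the $h_{1,r}$ by \eqref{equ:h1}. So we can write uniquely
\[
\Psi^\pm(z)=\psi^\pm(z)C^\pm(z),\qquad \psi^\pm(z)=k^{\pm1}\exp\Big(\pm\sum_{r>0}h_{2,\pm r}z^{\pm r}\Big),\qquad \det C^\pm(z)=1.
\]
The bracket of (D3) with $f$ shows that \eqref{equ:exchange} holds for $(\Psi_{ab},x^+)$. It then holds for $(\psi,x^+)$, since $\psi^2=\det\Psi$. Using $\omega$ for $x^-$, we obtain:

\begin{cor}\label{cor:Cartan}
The entries of $C^\pm(z)$ are central in $U$. The $h_{2,r}$ commute with $e_n,f_n$, and $[h_{2,r},x_n^\pm]=\mp\frac{\langle r\rangle}{r}x^\pm_{n+r}$. Set
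\[
p_{1,r}:=-\frac{r}{\langle r\rangle}h_{2,r},\qquad p_{2,r}:=-\frac{r}{\langle r\rangle}\big(h_{1,r}+(q^r+q^{-r})h_{2,r}\big).
\]
Then $[p_{j,r},y_n]=m_jy_{n+r}$ for each current $y\in\{x^\pm,e,f\}$, where $m_1\alpha_1+m_2\alpha_2$ is the weight of $y$.
\end{cor}

\begin{prop}\label{prop:converse}
Let $H_i,G^\pm,x_n^\pm,e_n,f_n$ be operators on a finite-dimensional superspace, with the parities and weights above and with $H_i$ diagonalizable over $\BZ$. If they satisfy {\rm(C2)} and {\rm(D1)--(D4)}, then they come from a module structure.
\end{prop}

\begin{proof}
Put $E_1=x_0^+$, $F_1=x_0^-$, $e=e_0$, $f=f_0$. Define operators $\sigma E_1,\sigma F_1$ by \eqref{equ:affine node}, and the $\sigma$-images of the other generators by the formulas of Proposition \ref{prop:sigma}. By Claim 1 of its proof, (T1) and (D2), they satisfy (C1)--(C4), except possibly for $[\sigma E_0,\sigma F_1]=0=[\sigma E_1,\sigma F_0]$. In view of $\omega$, it suffices to show that $E_1^{[q]}$ commutes with $y:=x^+_{-1}$.

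Let $S$ be attached to the triple $(y,x_1^-,H_1)$. Set $w:=S(e_1^2)=[e_1^2,y]_{q^{-1}}$ and $w':=S(e_0^1)=[e_0^1,y]_{q^{-1}}$. Applying $S$ to $[x_1^-,e_1^2]=0$ gives $wy=qyw$. By (D3), $E_1^{[q]}=q(e_0^1w+qwe_0^1)$. Therefore
\[
[E_1^{[q]},y]=q^2(w'w+ww')=q^2S([e_0^1,e_1^2])=0.
\]

Pull the resulting module back by $\sigma^{-1}$. Then $H_i,G^\pm,e_0,f_0,x_1^-,x_{-1}^+$ act by the given operators. So does $E_1$, because \eqref{equ:inversion} for $i=1$ was derived from the relations among $E_1,e,f$ alone. So does $F_1$, by (T2). The other modes are obtained from these by $\ad h_{1,\pm1}$, since \eqref{equ:h1} follows from (D1)--(D3).
\end{proof}

\section{Coproduct of Drinfeld generators}\label{sec:coproduct}

In this section we conjugate $\Delta$ to coproducts of Drinfeld type by two explicit infinite products.

If $\Delta^Y=\Ad(\Theta_Y)\Delta$ and $\Delta^{Y'}=\Ad(\Theta_{Y'})\Delta$, then $\Delta^{YY'}=\Ad(Y(\Theta_{Y'})\Theta_Y)\Delta$. Let $X:=X_1X_2=S_1\tau^3$. From \eqref{equ:even twist}, \eqref{equ:S on E} and Proposition \ref{prop:sigma}(c) we get $\Delta^\tau=\Ad(\Theta')\Delta$ and $\Delta^X=\Ad(\Theta)\Delta$, where
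\begin{align}
\Theta'&:=\Exp_{q^{-1}}\bigg(\frac{F_1^{[q]}\ot E_1^{[q]}}{(1-q^2)^2}\bigg)\exp(f\ot e),\notag\\
\Theta''&:=S_1(\Theta')=\Exp_{q^{-1}}\bigg(\frac{F_1^{[1/q]}\ot E_1^{[1/q]}}{(1-q^{-2})^2}\bigg)\exp\big([F_1,f]_q\ot[e,E_1]_{q^{-1}}\big),\notag\\
\Theta&:=X_2(\Theta'')\,X_1(\Theta')\,\Theta''\,\Exp_q(F_1\ot E_1).\label{equ:Theta}
\end{align}
The twists $\Theta,\Theta_{X_1},\Theta_{X_2}$ are unipotent, and each of their weight components lies in $U^-\ot U^+$.

Let $\mathcal U^\pm$ be the superalgebra of formal sums of elements of $U\ot U$, indexed by first weight $\mu$ and first degree $d$, such that $\mu$ lies in finitely many cones $\mu_0-\BQ_{\geq0}$ and $\pm d$ is bounded above for each $\mu$. As $n\to+\infty$, the automorphism $X^{\pm n}$ moves each of the above twists to $1$ in $\mathcal U^\pm$. So we can define
\begin{equation}\label{equ:J}
J^+:=\cdots X^2(\Theta)X(\Theta)\Theta\in\mathcal U^+,\qquad J^-:=\big(X^{-1}(\Theta)X^{-2}(\Theta)\cdots\big)^{-1}\in\mathcal U^-.
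\end{equation}
Set $\Delta^\pm:=\Ad(J^\pm)\circ\Delta=\lim_{n\to+\infty}\Delta^{X^{\pm n}}$.

\begin{prop}\label{prop:coproduct}
We have
\begin{align*}
\Delta^\pm e(z)&=e(z)\ot1+\Psi^\mp(z)\ot e(z),&\Delta^\pm f(z)&=1\ot f(z)+f(z)\ot\Psi^\pm(z),\\
\Delta^\pm x^+(z)&=x^+(z)\ot1+\phi^\mp(z)\ot x^+(z),&\Delta^\pm x^-(z)&=1\ot x^-(z)+x^-(z)\ot\phi^\pm(z).
\end{align*}
Both maps send $\Gamma(z)$ to $\Gamma(z)\ot\Gamma(z)$ for $\Gamma\in\{\phi^+,\phi^-,\Psi^+,\Psi^-\}$.
\end{prop}

\begin{proof}
As $X_j$ commutes with $X$,
\[
(X_j\ot X_j)\Delta^{X^n}X_j^{-1}=\Ad(X^n(\Theta_{X_j}))\Delta^{X^n}.
\]
In the limit, $(X_j\ot X_j)\Delta^\pm=\Delta^\pm X_j$. So it suffices to treat the modes of degree zero.

The elements $\Delta^\pm(e)$ and $\Delta^\pm(f)$ are fixed by $X_1$. A set of degrees bounded on one side and invariant under a non-zero shift is empty, so their first weights lie in $\BZ\alpha_2$. We may therefore replace $J^\pm$ by its part with first weights in $\BZ\alpha_2$. By \eqref{equ:Theta} this is $\exp(\sum_{n\geq0}f_{-n}\ot e_n)$ for $J^+$, and $\exp(-\sum_{n<0}f_{-n}\ot e_n)$ for $J^-$. Double commutators vanish by (D4), so
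\[
\Delta^+(e)=e\ot1+g^+\ot e-\sum_{n\geq0}(\Psi^+_{-n}-\Psi^-_{-n})\ot e_n=e\ot1+\sum_{n\geq0}\Psi^-_{-n}\ot e_n.
\]
The other three formulas for $e,f$ are obtained in the same way. Their brackets give the image of $\Psi^+-\Psi^-$, and hence of $\Psi^\pm$, the constant terms being known. In particular the $p_{1,r}$ are primitive for $\Delta^\pm$.

Invariance under $X_2$ shows likewise that $\Delta^\pm(E_1)$ and $\Delta^\pm(F_1)$ have first weights in $\BZ\alpha_1$. The component of first weight $-\alpha_1$ is $\nu\sum_{n\geq0}x^-_{-n}\ot x_n^+$ in $J^+$, and $-\nu\sum_{n<0}x^-_{-n}\ot x_n^+$ in $J^-$. This accounts for the stated terms. It remains to show that the component $y$ of first weight $-m\alpha_1$ vanishes, for $m\geq1$ in the case of $E_1$ and $m\geq2$ in the case of $F_1$.

By Corollary \ref{cor:Cartan},
\[
X_1^{\mp1}(y)=\begin{cases}[p_{1,\mp1}\ot1+1\ot p_{1,\mp1},\,y]&\text{for }E_1,\\ -[p_{1,\pm1}\ot1+1\ot p_{1,\pm1},\,y]&\text{for }F_1.\end{cases}
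\]
If $y\neq0$, the left side increases the largest value of $\pm d$ by $m$. The right side increases it by at most $0$ in the first case and at most $1$ in the second. So $y=0$. The formula for $\phi^\pm$ now follows from (D1).
\end{proof}

Two consequences will be used below. First, $\Delta C^\pm(z)=C^\pm(z)\ot C^\pm(z)$, because the right side is central. Second, $\Delta(y)-y\ot1-1\ot y$ is negative for $y=h_{j,r}$ or $p_{j,r}$.

\section{Secret symmetries}\label{sec:secret}

In this section we show that the loop algebra of $\mathfrak{sl}_2$ gives derivations of $U$ which are compatible with $\Delta$ up to a finite correction. We then construct $U_\Phi$.

Let $A(z)\in\mathfrak{sl}_2[z,z^{-1}]$, with constant term $A_0$. Define traceless Laurent polynomials with central coefficients
\begin{align*}
A'&:=A_0+\big((C^+)^{-1}AC^+\big)_{<0}+\big((C^-)^{-1}AC^-\big)_{>0},\\
A''&:=A_0+\big(C^+A(C^+)^{-1}\big)_{<0}+\big(C^-A(C^-)^{-1}\big)_{>0},
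\end{align*}
where the subscripts select negative or positive powers of $z$.

Let $V$ be a module and let $\epsilon^2=0$. On $V[\epsilon]$ keep $H_i,x^\pm$, and replace $e,f,\Psi^\pm$ by
\[
(1+\epsilon A)e(z),\qquad f(z)(1-\epsilon A'),\qquad (1+\epsilon A)\Psi^\pm(z)(1-\epsilon A').
\]
Since $(C^\pm)^{-1}AC^\pm-A'$ is a traceless power series in $z^{\pm1}$, the hypotheses of Proposition \ref{prop:converse} hold. So $U$ has a derivation $D'$, and similarly a derivation $D''$, which kill $H_i,x_n^\pm$ and satisfy
\begin{align*}
D'e(z)&=Ae(z),&D'f(z)&=-f(z)A',&D'\Psi^\pm&=A\Psi^\pm-\Psi^\pm A',\\
D''e(z)&=A''e(z),&D''f(z)&=-f(z)A,&D''\Psi^\pm&=A''\Psi^\pm-\Psi^\pm A.
\end{align*}
They preserve weights, and have degree $-r$ if $A\in z^r\mathfrak{sl}_2$. So $\CD_A:=D''\ot1+1\ot D'$ acts on $\mathcal U^\pm$.

\begin{prop}\label{prop:finite}
The elements $(J^+)^{-1}\CD_A(J^+)$ and $(J^-)^{-1}\CD_A(J^-)$ are equal to one finite sum $\Omega_A\in U^-\ot U^+$, which is negative. The derivation $\CD_A+\ad\Omega_A$ kills $\Delta x^\pm(z)$, and sends
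\[
\Delta e(z)\mapsto(A''\ot1)\Delta e(z),\qquad \Delta f(z)\mapsto-\Delta f(z)(1\ot A').
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:coproduct}, $\CD_A$ acts on the $\Delta^\pm$-images of the currents by the stated formulas. Put $\Omega^\pm:=(J^\pm)^{-1}\CD_A(J^\pm)$. Conjugating by $J^\pm$, we see that $\CD_A+\ad\Omega^\pm$ acts on their $\Delta$-images by the same formulas, for either sign.

Hence $\Omega^+-\Omega^-$ commutes with $\Delta(E_1)$ and $\Delta(e)$. These have first degree zero, so the same is true of the part of $\Omega^+-\Omega^-$ of any given first degree. That part is negative, and acts as a finite sum on a tensor product of two modules. By Lemma \ref{lem:rigid}, $\Omega^+=\Omega^-$.

The first degrees in $J^+$ are at most $0$, so those in $\Omega^+$ are bounded above. By \eqref{equ:Theta}, a term of $J^-$ of first weight $-\beta$ has first degree at least one third of the height of $\beta$. The same holds for $\Omega^-$, up to an additive constant. Only finitely many pairs of a weight and a degree satisfy both bounds.
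\end{proof}

Now fix $\Phi(z)=\Phi_0+\Phi_1z+\dots+\Phi_\ell z^\ell\in\mathfrak{sl}_2[z]$ with $\Phi_0,\Phi_\ell\neq0$. Consider modules with additional central even operators $c_n^+$ $(n\geq0)$ and $c_n^-$ $(n\leq-\ell)$ such that
\begin{equation}\label{equ:constraint}
C^\pm(z)=\exp\big(c^\pm(z)\Phi(z)\big).
\end{equation}
This class is closed under tensor products and duals, the $c_n^\pm$ being primitive. Let $U'_\Phi$ be the Hopf superalgebra generated by $U$ and the $c_n^\pm$, modulo the annihilator of the class.

For $A=z^{-n}\Phi$ we have $A'=A''=A$ on such a module $V$, and $V[\epsilon]$ is again in the class. So $D'$ and $D''$ induce the same derivation $D_n$ of $U'_\Phi$, and the $D_n$ commute. Define
\[
U_\Phi:=U'_\Phi\rtimes\BC[B_n:n\in\BZ],\qquad \ad B_n=D_n.
\]
Explicitly, the $B_n$ commute with each other and with $H_i,x^\pm,\Psi^\pm,c^\pm$, and
\begin{equation}\label{equ:B}
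[B_n,e(z)]=z^{-n}\Phi(z)e(z),\qquad [B_n,f(z)]=-z^{-n}f(z)\Phi(z).
\end{equation}
A \emph{$\Phi$-module} is a module with such operators $c_n^\pm$ and $B_n$.

\begin{prop}\label{prop:Hopf}
The formula $\Delta(B_n):=B_n\ot1+1\ot B_n+\Omega_{z^{-n}\Phi}$ makes $U_\Phi$ a Hopf superalgebra.
\end{prop}

\begin{proof}
Proposition \ref{prop:finite} gives $[\Delta B_n,\Delta y]=\Delta(D_ny)$ for $y\in U'_\Phi$. If $A$ and $\tilde A$ commute, then $\CD_A$ and $\CD_{\tilde A}$ commute on $U^-\ot U^+$. Applying this to $J^+$ gives
\[
\CD_A\Omega_{\tilde A}-\CD_{\tilde A}\Omega_A+[\Omega_A,\Omega_{\tilde A}]=0,
\]
so the $\Delta(B_n)$ commute. The counit axiom holds because $\Omega_A$ is negative of total weight zero.

Let $N:=(\Delta\ot{\rm Id}-{\rm Id}\ot\Delta)\Delta(B_n)\in(U'_\Phi)^{\ot3}$. It has total weight zero and commutes with the iterated coproducts of $E_1$ and $e$. By Proposition \ref{prop:coproduct}, the second weights in $\Delta(U^+)$ lie in $\BQ_{\geq0}$. Hence so do the third weights of $N$. The part of $N$ of third weight zero is negative, and commutes with $\Delta(E_1)\ot1$ and $\Delta(e)\ot1$. It vanishes by Lemma \ref{lem:rigid}. The same lemma, with the first two factors taken as one module, now gives $N=0$.

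Finally, the degree in the $B_n$ is a coalgebra filtration whose lowest term $U'_\Phi$ has an antipode. So $U_\Phi$ has one.
\end{proof}

\section{Universal $R$-matrix}\label{sec:R}

In this section we state the formula and prove the main theorem. With $\Theta$ as in \eqref{equ:Theta}, set
\begin{align}
\CR&:=\CR_-\CR_0\CR_+,\label{equ:R}\\
\CR_+&:=J^+=\cdots X^2(\Theta)X(\Theta)\Theta,\\
\CR_-&:=(J^-_{21})^{-1}=X^{-1}(\Theta_{21})X^{-2}(\Theta_{21})\cdots,\\
\CR_0&:=q^{(H_1\ot H_1-H_0\ot H_0)/2}\exp\Big(\sum_{n\geq0}B_{-n}\ot c_n^+-\sum_{n\geq\ell}c^-_{-n}\ot B_n\Big)\label{equ:R0}\\
&\quad\times\exp\Big(-\sum_{r>0}\frac{r}{\langle r\rangle}\big(h_{1,-r}\ot h_{2,r}+h_{2,-r}\ot h_{1,r}+(q^r+q^{-r})h_{2,-r}\ot h_{2,r}\big)\Big).\notag
\end{align}
Recall that $X$ only shifts modes: $x_n^\pm\mapsto x^\pm_{n\pm1}$, $e_n\mapsto-e_{n+1}$ and $f_n\mapsto-f_{n-1}$.

For a $\Phi$-module $V$ define
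\[
\rho_\pm(V):=\max_y\ \limsup_{n\to+\infty}\|y_{\pm n}\|^{1/n},\qquad y\in\{x^+,x^-,e,f,h_1,h_2,p_1,p_2,c^+,c^-,B\}.
\]
We write $V\succ W$, and say that the spectra are \emph{separated}, if $\rho_-(V)$ and $\rho_+(W)$ are finite and $\rho_-(V)\rho_+(W)<1$.

By Corollary \ref{cor:Cartan}, the shift of modes is an invertible linear map on their finite-dimensional span in $\End V$. So there is a minimal polynomial $\pi_V(z)$ killing $x^\pm(z),e(z),f(z)$ on a module $V$. Let $\Sigma(V)\subset\BC^\times$ be its set of roots. By (D1) and (D4), $\phi^\pm$ and $\Psi^\pm$ are the expansions of rational functions with poles in $\Sigma(V)$. For a $\Phi$-module,
\begin{equation}\label{equ:annulus}
\rho_+(V)^{-1}\leq|\zeta|\leq\rho_-(V)\quad\text{for }\zeta\in\Sigma(V).
\end{equation}
Let $\Delta_s,\Delta_s^\pm,J^\pm(s)$ be obtained by multiplying the terms of first degree $d$ by $s^d$.

\begin{lem}\label{lem:rational}
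Let $V,W$ be modules.
\begin{itemize}
\item[(a)] On $V\ot W$, the series $J^\pm(s)$ are expansions of one rational function $J(s)$. It is regular at every $s\in\BC^\times$ such that $\Sigma(V)\cap s\Sigma(W)=\emptyset$.
\item[(b)] If $V,W$ are $\Phi$-modules, then $\rho_\pm(V\ot W)\leq\max(\rho_\pm(V),\rho_\pm(W))$.
\end{itemize}
\end{lem}

\begin{proof}
Reduce $\Psi^\mp(sz)$ modulo $\pi_W(z)$ in Proposition \ref{prop:coproduct}. This gives
\begin{equation}\label{equ:finite sum}
\Delta_s^\pm(e_n)=s^ne_n\ot1+\sum_{0\leq m<\deg\pi_W}\Lambda_m(s)\ot e_{n-m},
\end{equation}
where the $\Lambda_m$ are rational, independent of $n$ and of the sign, and regular at the stated values of $s$. Similar formulas hold for the other currents.

Now $J^\pm(s)$ is a unipotent solution of the linear system $J\Delta(y)=\Delta_s^\pm(y)J$, for $y=E_1,e^1,e^2$. By Lemma \ref{lem:rigid}, the associated homogeneous system for $J-1$ has only the zero solution at each of those values of $s$. Cramer's rule gives (a).

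For $y\in\{x^\pm,e,f,h_j,p_j\}$, the operator $\Delta_s(y_n)=J(s)^{-1}\Delta_s^+(y_n)J(s)$ is a Laurent polynomial in $s$. Bound it on a small circle around $s=1$ avoiding the poles, using \eqref{equ:finite sum} or primitivity. The maximum principle bounds it at $s=1$, and shrinking the circle gives (b) for these $y$. The $c_n^\pm$ are primitive.

Finally, by Lemma \ref{lem:rigid}, $\|\Omega_{z^{-n}\Phi}\|$ is at most a constant times the norms of its commutators with $\Delta(E_1)$ and $\Delta(e)$. By \eqref{equ:B}, these are fixed linear expressions in the modes $e_{n-\ell},\dots,e_n$ on $V$, $W$ and $V\ot W$. This proves (b) for $B$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $V,W,V_1,V_2,W_1,W_2$ be $\Phi$-modules.
\begin{itemize}
\item[(a)] If $V\succ W$, then $\CR$ converges absolutely on $V\ot W$ to an invertible operator, and $\CR\Delta(y)=\Delta^{\rm cop}(y)\CR$ for all $y\in U_\Phi$.
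\item[(b)] If $V_1\succ W$ and $V_2\succ W$, then $V_1\ot V_2\succ W$, and $(\Delta\ot{\rm Id})(\CR)=\CR_{13}\CR_{23}$ on $V_1\ot V_2\ot W$.
\item[(c)] If $V\succ W_1$ and $V\succ W_2$, then $V\succ W_1\ot W_2$, and $({\rm Id}\ot\Delta)(\CR)=\CR_{13}\CR_{12}$ on $V\ot W_1\ot W_2$.
\end{itemize}
In particular $\CR_{12}\CR_{13}\CR_{23}=\CR_{23}\CR_{13}\CR_{12}$ on $V_1\ot V_2\ot V_3$ if $V_a\succ V_b$ for $a<b$.
\end{theorem}

\begin{proof}
Let $\rho_-(V)\rho_+(W)<\theta<1$. The part of $\CR_\pm$ of first degree $-d$ is a sum of monomials in modes. Only monomials of bounded length act non-trivially, because $V$ has finitely many weights, and their number is polynomial in $d$. So this part has norm $O(\theta^d)$. The same bound holds after applying $\CD_A$ to $J^\pm$. The exponents in $\CR_0$ converge as well, since the last one equals
\begin{equation}\label{equ:two forms}
\sum_{r>0}\sum_{j=1,2}p_{j,-r}\ot h_{j,r}=\sum_{r>0}\sum_{j=1,2}h_{j,-r}\ot p_{j,r}.
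\end{equation}

Hence the identities of Propositions \ref{prop:coproduct} and \ref{prop:finite} hold as identities of operators. Declare $B_n$ and $c_n^\pm$ primitive for $\Delta^\pm$. Then
\[
\CR_+\Delta(y)=\Delta^+(y)\CR_+,\qquad \CR_-(\Delta^-)^{\rm cop}(y)=\Delta^{\rm cop}(y)\CR_-\qquad(y\in U_\Phi).
\]
Let superscripts $(1),(2)$ indicate the tensor factor, and omit the argument $z$. By Corollary \ref{cor:Cartan} and Equations \eqref{equ:constraint}, \eqref{equ:B}, \eqref{equ:two forms}, $\Ad\CR_0$ sends
\begin{align*}
e^{(1)}&\mapsto\Psi^{+(2)}e^{(1)},& e^{(2)}&\mapsto(\Psi^{-(1)})^{-1}e^{(2)},\\
f^{(1)}&\mapsto f^{(1)}(\Psi^{+(2)})^{-1},& f^{(2)}&\mapsto f^{(2)}\Psi^{-(1)}.
\end{align*}
Here the terms in $B$ produce the matrix factors $C^\pm$, and the other terms produce $\psi^\pm$. The same formulas hold for $(x^+,x^-,\phi)$ in place of $(e,f,\Psi)$. So $\Ad(\CR_0)\Delta^+=(\Delta^-)^{\rm cop}$ on the four currents. This also holds on $H_i,c^\pm,B$, and therefore on $G^\pm$. This proves (a).

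We turn to (b). Its first assertion is Lemma \ref{lem:rational}(b). Let $\CR'_-,\CR'_0,\CR'_+$ be the factors of $\CR$ on $(V_1\ot V_2)\ot W$, and define $Y$ by
\begin{equation}\label{equ:Y}
\CR_{13}\CR_{23}=\CR'_-\,\CR'_0Y\,\CR'_+.
\end{equation}
We must show that $Y=1$. The operator $Y$ lies in the image $\mathcal A$ of $U_\Phi^{\ot3}$. By (a), it commutes with $(\Delta\ot{\rm Id})\Delta^+(y)$ for all $y\in U_\Phi$.

\smallskip\noindent{\it Claim 1.} $Y$ has third weight zero.

Consider the part of weight $m_1\alpha_1+m_2\alpha_2$ of the image of $U_\Phi$ in $\End W$. The joint eigenvalues of the $\ad p_{j,r}$ on it have the form
\[
(j,r)\mapsto\sum_{\zeta\in\Sigma(W)}m_{j,\zeta}\,\zeta^{-r},\qquad m_{j,\zeta}\in\BZ,\qquad \sum_\zeta m_{j,\zeta}=m_j.
\]
Indeed this holds on the generators by Corollary \ref{cor:Cartan}, and the $\ad p_{j,r}$ are derivations. The same applies to $V_1$ and $V_2$.

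The commuting operators $\ad(\Delta(p_{j,r})\ot1+1\ot1\ot p_{j,r})$ on $\mathcal A$ preserve the third weight and kill $Y$. They are triangular with respect to the first weight, and their diagonal part is the sum of $\ad p_{j,r}$ over the three factors. By \eqref{equ:annulus}, $\Sigma(W)$ is disjoint from $\Sigma(V_1)\cup\Sigma(V_2)$. The functions $r\mapsto\zeta^{-r}$ are linearly independent. So the joint eigenvalue zero occurs only in third weight zero.

\smallskip\noindent{\it Claim 2.} $Y-1$ is negative.

Let $\mathcal N\subset\mathcal A$ be spanned by the elements of weights $(-\beta,\gamma,\beta-\gamma)$, with $\beta,\gamma\in\BQ_{\geq0}$ not both zero. It is a nilpotent algebra, graded by the height of the third weight. By induction on the powers of $\mathcal N$,
\[
1+\mathcal N=(1+\mathcal N_{<0})(1+\mathcal N_0)(1+\mathcal N_{>0}).
\]
Apply this to the factor $(\CR_+)_{13}(\CR_-)_{23}\in1+\mathcal N$ in the middle of $\CR_{13}\CR_{23}$. We obtain a Gauss decomposition of $\CR_{13}\CR_{23}$ with respect to the height of the third weight. Its diagonal part is $(\CR_0)_{13}(1+N)(\CR_0)_{23}$, where $N\in\mathcal N_0$ is negative.

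By Claim 1, \eqref{equ:Y} is another such decomposition. By uniqueness,
\[
\CR'_0Y=(\CR_0)_{13}(1+N)(\CR_0)_{23}.
\]
The generators occurring in $\CR_0$ are primitive for $\Delta$ up to negative terms. So $\CR'_0-(\CR_0)_{13}(\CR_0)_{23}$ is negative, and the claim follows.

\smallskip
For $y=E_1,e^1,e^2$, the part of $(\Delta\ot{\rm Id})\Delta^+(y)$ of third weight zero is $\Delta(y)\ot1$. By Claim 1, $Y$ commutes with it. Claim 2 and Lemma \ref{lem:rigid} give $Y=1$.

For (c), define $Y$ in the same way from $\CR_{13}\CR_{12}$. The proof of Claim 1 shows that $Y$ has first weight zero. The proof of Claim 2, with $\mathcal N$ spanned by the weights $(\beta-\gamma,-\beta,\gamma)$ and graded by the first weight, shows that the third weights of $Y-1$ lie in $\BQ_{>0}$. Since $Y$ commutes with $1\ot\Delta(y)$ for $y=F_1,f^1,f^2$, the second statement of Lemma \ref{lem:rigid}, applied to the third factor, gives $Y=1$. The Yang--Baxter equation follows from (a) and (b).
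\end{proof}

\begin{rem}\label{rem:phase}
One may add scalars $b_n$ to the operators $B_n$ on $V$. Within the domain of convergence, this multiplies $\CR$ by the central factor $\exp(\sum_{n\geq0}b_{-n}\ot c_n^+)$. So the scalar factor of an $S$-matrix depends on the action of the secret symmetries, which is part of the choice of a module.
\end{rem}

\section{Simple modules and the deformed Hubbard chain}\label{sec:Hubbard}

In this section we show that the constraint on $C^\pm$ is necessary, and compare $U_\Phi$ with $\Qh$.

By \S\ref{sec:Drinfeld}, $U=U^-U^0U^+$, where $U^0$ is the commutative algebra generated by $H_i,q^{\pm H_i/2},\phi^\pm,\Psi^\pm$. So in a simple module $V$ the vectors killed by all $x_n^+,e_n$ form a line $\BC v$, and $V=U^-v$. The module is determined by the parity and weight of $v$, and by the eigenvalues $\phi_V(z)$ and $\Psi_V(z)$ of the Cartan currents on $v$. These are a rational function and a rational $2\times2$ matrix.

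\begin{prop}\label{prop:simple}
Let $V,W$ be simple modules.
\begin{itemize}
\item[(a)] Suppose that $\Sigma(V)\cap\Sigma(W)=\emptyset$, that $\phi_V,\Psi_V$ are invertible on $\Sigma(W)$, and that $\phi_W,\Psi_W$ are invertible on $\Sigma(V)$. Then $V\ot W$ is simple. It is isomorphic to $W\ot V$ if and only if $\Psi_V(z)$ and $\Psi_W(z)$ commute.
\item[(b)] Suppose that $\Phi_0,\Phi_\ell$ are invertible and that $\Psi_V(z)$ commutes with $\Phi(z)$. Then $V$ extends to a $\Phi$-module with $B_nv=0$. If $|q|\neq1$, then $\rho_\pm(V)$ are finite.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Lemma \ref{lem:rational}(a), we may replace $\Delta$ by the value of $\Delta_s^+$ at $s=1$. In each current formula of Proposition \ref{prop:coproduct}, one term is killed by $\pi_V$ and the other by $\pi_W$. These polynomials are coprime, so each term separately preserves submodules.

Let $w$ be the highest weight vector of $W$. Using $e_n\ot1$ and $x_n^+\ot1$, a non-zero submodule meets $v\ot W$. There the other terms span the same operators as $1\ot e_n$ and $1\ot x_n^+$, by invertibility. So the submodule contains $v\ot w$. In the same way $v\ot w$ generates $V\ot w$, and then $V\ot W$. Thus $V\ot W$ and $W\ot V$ are simple. Their highest weights differ only in the matrices $\Psi_V\Psi_W$ and $\Psi_W\Psi_V$.

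(b) The centralizer of $\Phi_0$ in $SL_2$ is a torus, so $G^+=\exp(c_0^+\Phi_0)$ for some scalar $c_0^+$. The logarithm of $C^+(z)\exp(-c_0^+\Phi(z))$ is traceless and commutes with $\Phi(z)$, so it is a multiple of $\Phi(z)$. This defines $c^+(z)$, and $c^-(z)$ is defined similarly.

The left ideal of $U'_\Phi$ defining the universal highest weight module is stable under $D_n$. So $B_n(yv):=D_n(y)v$ is well defined on that module. Its maximal submodule consists of the $m$ such that no $ym$ has a component along $v$. It is stable under $B_n$, because $yB_nm=B_nym-D_n(y)m$.

The modes of the currents satisfy linear recursions. On $v$, the $h_{j,r}$ and $c_n^\pm$ are coefficients of convergent series, and $1/\langle r\rangle$ is bounded for $|q|\neq1$. The commutation relations then give exponential bounds on $V=U^-v$.
\end{proof}

If $V\succ W$, then the hypotheses of (a) hold, by \eqref{equ:annulus} and the convergence of the logarithms of the Cartan currents. So for simple $V\succ W$ every $R$-matrix is a scalar multiple of $\CR$.

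Now let $\ms E_j,\ms F_j,\ms K_j$ $(1\leq j\leq4)$ and $\ms U_j,\ms V_j$ $(j=2,4)$ be the generators of $\Qh$ as in \cite[\S4]{BGM}. Its non-zero constants satisfy
\[
\ms g_2=\ms g_4=\ms g,\qquad \ms a_4=\tilde{\ms a}^2\ms a_2,\qquad \tilde{\ms g}^2=\frac{\ms g^2}{1-\nu^2\ms g^2},
\]
where we write $\ms a$ for the letter $\alpha$ of \cite{BGM}. We consider finite-dimensional $\Qh$-modules on which $\ms K_1,\ms K_3$ are diagonalizable with eigenvalues in $q^\BZ$, and
\[
\ms U:=\ms U_2=\ms U_4^{-1},\qquad \ms V:=\ms V_2=\ms V_4^{-1},\qquad \ms K_2^{-1}=k\ms V,\qquad \ms K_4^{-1}=k\ms V^{-1},
\]
with $k=(\ms K_1\ms K_3)^{1/2}$. Set
\begin{gather*}
(E_0,F_0,K_0):=(\ms E_1,\ms F_1,\ms K_1^{-1}),\qquad (E_1,F_1,K_1):=(\ms E_3,\ms F_3,\ms K_3^{-1}),\\
\lambda:=\begin{pmatrix}1/\nu&\tilde{\ms g}/\tilde{\ms a}\\-\tilde{\ms g}\tilde{\ms a}&1/\nu\end{pmatrix},\qquad e:=\begin{pmatrix}\ms E_2\\\ms E_4\end{pmatrix},\qquad f:=(\ms U\ms F_2,\ \ms U^{-1}\ms F_4)\,\lambda^{-1},\\
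G^+:=\diag(\ms{UV},1/\ms{UV}),\qquad G^-:=\lambda\diag(\ms U/\ms V,\ms V/\ms U)\lambda^{-1}.
\end{gather*}
The brackets of $\ms E_2,\ms E_4$ with $\ms F_2,\ms F_4$ in \cite{BGM} read $[e,f\lambda]=(g^+-g^-)\lambda$. So (C1)--(C4) hold, and the coproducts agree. Conversely, $[\ms E_1,\ms E_3]=0=[\ms F_1,\ms F_3]$ and the cubic Serre relations follow from (T2). The remaining relations of $\Qh$ are the quartic ones:
\begin{equation}\label{equ:quartic}
\ms P_j^+=\ms g\ms a_j(1-\ms U_j^2\ms V_j^2),\qquad \ms P_j^-=\ms g\ms a_j^{-1}(\ms V_j^{-2}-\ms U_j^{-2})\qquad(j=2,4).
\end{equation}
Here $\ms P_j^+:=[[\ms E_1,\ms E_j],[\ms E_3,\ms E_j]]-(q-2+q^{-1})\ms E_j\ms E_1\ms E_3\ms E_j$, and $\ms P_j^-$ is the same expression in the $\ms F$'s. Take
\begin{equation}\label{equ:Phi}
\Phi(z):=\Phi_0+\kappa z\,\lambda\Phi_0\lambda^{-1},\qquad \Phi_0:=\diag(1,-1),\qquad \kappa:=-\frac{\tilde{\ms g}\tilde{\ms a}\ms a_2}{\nu\ms g}.
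\end{equation}

\begin{prop}\label{prop:BGM}
Relations \eqref{equ:quartic} are equivalent to the vanishing of the coefficient of $z$ in $[\Psi^+(z),\Phi(z)]$ and of the constant term of $[\Psi^-(z),\Phi(z)]$. In particular every $\Phi$-module is a $\Qh$-module, compatibly with tensor products, where
\[
\ms U=\exp\tfrac12(c_0^++\kappa c_{-1}^-),\qquad \ms V=\exp\tfrac12(c_0^+-\kappa c^-_{-1}).
\]
\end{prop}

\begin{proof}
Let $M^+:=[e,\bar e^{\,T}]$ and $M^-:=\lambda^T[\bar f^{\,T},f]\lambda$. Expanding the brackets, their diagonals are $(\ms P_2^+,\ms P_4^+)$ and $(\ms U^2\ms P_2^-,\ms U^{-2}\ms P_4^-)$. By \eqref{equ:modes},
\[
\Psi_1^+(g^+)^{-1}=-M^+\ve,\qquad \lambda^{-1}(g^-)^{-1}\Psi^-_{-1}\lambda=\ve M^-/\det\lambda.
\]
Put $\Phi':=\kappa^{-1}(\det\lambda)\lambda^{-1}\Phi_0\lambda$ and $G':=\lambda^{-1}G^-\lambda$. The two conditions become
\[
[M^+\ve,\Phi_0]=G^+\Phi_1(G^+)^{-1}-\Phi_1,\qquad [\ve M^-,\Phi_0]=G'^{-1}\Phi'G'-\Phi'.
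\]
Their diagonal entries are trivial. Since $\det\lambda=\tilde{\ms g}^2/(\nu\ms g)^2$, we find
\[
(\Phi_1)_{12}=2\ms g\ms a_2,\quad (\Phi_1)_{21}=2\ms g\ms a_4,\quad \Phi'_{21}=-2\ms g/\ms a_2,\quad \Phi'_{12}=-2\ms g/\ms a_4.
\]
So the four off-diagonal entries are exactly \eqref{equ:quartic}.
\end{proof}

Call a simple module \emph{short} if its weight space lying $\alpha_2$ below the highest one is a line. The fundamental modules of \cite{BGM} and the $4M$-dimensional bound state modules of \cite{LMR} are short.

\begin{cor}\label{cor:S}
Every short $\Qh$-module extends to a $\Phi$-module, for $\Phi$ as in \eqref{equ:Phi}. On two such modules $V\succ W$, the operator $\CR$ is the unique $\Qh$-invariant $R$-matrix up to a scalar. In particular it gives the $S$-matrices of \cite{BK,LMR}.
\end{cor}

\begin{proof}
By Corollary \ref{cor:Cartan}, $f_nv=\zeta^{-n}f_0v$ for some $\zeta\in\BC^\times$. By (D4), on $v$ we have
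\[
\Psi_V(z)=\frac{\zeta g^+-zg^-}{\zeta-z}.
\]
The commutator of the numerator with $\Phi(z)$ has only a linear term, which vanishes by Proposition \ref{prop:BGM}. Now apply Proposition \ref{prop:simple}.
\end{proof}

We end by checking that the domain of convergence is not empty. Take a basis $v_1,\dots,v_4$ of $(H_0,H_1)$-weights $(-1,0),(0,1),(0,-1),(1,0)$, with $v_2,v_3$ odd. Let $G^\pm\in SL_2(\BC)$ satisfy $\operatorname{tr}(G^+(G^-)^{-1})=q+q^{-1}$. Then there are factorizations into a column times a row
\[
q^{-1/2}G^+-q^{1/2}G^-=\xi\eta,\qquad q^{1/2}G^+-q^{-1/2}G^-=\xi'\eta'.
\]
For $s\in\BC^\times$, a short module $W$ is defined by
\begin{gather*}
ev_2=\xi v_1,\quad fv_1=\eta v_2,\quad ev_4=\xi'v_3,\quad fv_3=\eta'v_4,\\
E_1v_3=v_2,\quad F_1v_2=v_3,\quad E_0v_1=sv_4,\quad F_0v_4=s^{-1}v_1.
\end{gather*}
Its parameter $\zeta$ is proportional to $s^{-1}$, and the relations of \S\ref{sec:Drinfeld} give
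\[
\phi_W=1,\qquad \det\Psi_W(z)=\frac{q^{-1}\zeta-qz}{\zeta-z},\qquad \Sigma(W)=\{\zeta,q^{-1}\zeta,q^{-2}\zeta\}.
\]
The matrix $\Psi_W$ commutes with \eqref{equ:Phi} when
\[
G^+=\exp(\beta_+\Phi_0),\qquad G^-=\exp(\beta_-\Phi_1/\kappa),\qquad \zeta=-\frac{q\sinh\beta_-}{\kappa\sinh\beta_+}.
\]
The trace condition is then a curve in $(\beta_+,\beta_-)$, the rapidity curve of the chain. It passes through $(0,\log q)$, where $\beta_+$ is a local coordinate and $\zeta\to\infty$.

Near this point $C^+(z)$ is close to $1$ on a disc of radius proportional to $|\zeta|$. With $c_0^+=\beta_+$, the function $c^+(z)$ is holomorphic on that disc, because $\Phi(z)$ has no zeros. Together with the formulas for $\phi_W,\det\Psi_W,\Sigma(W)$, this gives $\rho_+(W)=O(|\zeta|^{-1})$. So every $\Phi$-module $V$ with $\rho_-(V)<\infty$ satisfies $V\succ W$ for $W$ in a non-empty open subset of the curve. By Theorem \ref{thm:main}(c), $\CR$ then converges on $V$ tensored with any chain of such modules.

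\end{document}
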